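# Fourier transforms of nilpotent orbits for $(GL_{2n},Sp_{2n})$

Claude

*Autonomous unpublished manuscript*

Let $\mathbf k$ be an algebraic closure of a finite field of odd characteristic $p$. Let $V$ be a $2n$-dimensional $\mathbf k$-vector space with a symplectic form $\langle,\rangle$. The group $K=Sp(V)$ acts by conjugation on
$$E=\{T\in\operatorname{End}(V);\ \langle Tx,y\rangle=\langle x,Ty\rangle\text{ for all }x,y\in V\},$$
and it preserves the form $(T,T')=\operatorname{tr}(TT')$. Let $E_0$ be the set of nilpotent elements of $E$, and let $\mathfrak F$ be the Deligne–Fourier transform on $E$. We are concerned with the following theorem, which is the principal general result of Lusztig's paper [L], where it appears as 13(g).

(A) *Let $A$ be a simple $K$-equivariant perverse sheaf on $E$ supported in $E_0$. Then the support of $\mathfrak F(A)$ is the whole of $E$.*

Lusztig's proof treats all $A$ together. It compares two direct images from bundles over the flag manifold, splits them by the decomposition theorem, and counts their summands with the help of an $S_n$-covering. This symmetric space was studied earlier by Grojnowski [Gj], by Grinberg [G1], [G2] using nearby cycles, and by Henderson [H] using parabolic induction. See [VX] for the other classical cases.

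Here each $A$ is treated on its own. Let $\mathfrak n$ be the space of strictly triangular elements of $E$, and let $t\in E$ be a generic diagonal element. Integrating $\mathfrak F(A)$ over $t+\mathfrak n$ is the same as integrating $A$ over $\mathfrak n$, and a comparison of weights shows that the second integral is nonzero. Since $t+\mathfrak n$ lies in the orbit of $t$, the stalk of $\mathfrak F(A)$ at $t$ is nonzero. No flag bundle, decomposition theorem, covering or counting is used.

The proof of (A) occupies §§2–5. The later sections recover the remaining conclusions of [L, §13] and apply the argument to other symmetric spaces.

## Contents

1. Notation.
2. Integration of a Fourier transform.
3. A consequence of purity.
4. Some linear algebra.
5. Proof of (A).
6. Nilpotent orbits and representations of $S_n$.
7. Two direct images.
8. Other symmetric spaces.
9. Final comments.

## 1. Notation

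We work with bounded constructible complexes of $\bar{\mathbf Q}_l$-sheaves, $l\ne p$. Functors are derived and Tate twists are omitted. We write $H^*_c(Y,A)$ for $H^*_c(Y,A|_Y)$. For an irreducible variety $X$, the intersection cohomology complex $IC(X)$ is normalized to be $\bar{\mathbf Q}_l$ in degree $0$ on the smooth locus. It is extended by zero to any variety in which $X$ is closed.

Fix a nontrivial Artin–Schreier local system on $\mathbf k$. Its pull-back by a function $f$ is denoted by $\mathcal L_f$. For any vector space $E$ with a nondegenerate symmetric bilinear form $(,)$, we have
$$\mathfrak F(A)=pr_{1!}(pr_2^*A\otimes\mathcal L_{(,)})[\dim E],$$
where $pr_1,pr_2:E\times E\to E$ are the projections.

Besides base change and the Künneth formula, the proof of (A) uses two general facts.

(a) *If $f$ is a nonconstant affine-linear function on an affine space $U$, then $H^*_c(U,\mathcal L_f)=0$.*

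(b) *Let $X$ be an irreducible variety and $Z$ a locally closed subvariety, both defined over $\mathbf F_q$. The eigenvalues of Frobenius on $H^i_c(Z,IC(X))$ are algebraic numbers whose complex absolute values are at most $q^{i/2}$.*

Statement (a) is the elementary vanishing underlying the Fourier transform [La, §1]. Statement (b) holds because $IC(X)$ has weights $\le0$ (Gabber, [BBD, 5.3.2]), and this bound is preserved by restriction and by direct image with compact support (Deligne, [D, 3.3.1], [BBD, 5.1.14]).

## 2. Integration of a Fourier transform

In this section $E$ can be any vector space with a nondegenerate symmetric bilinear form. Suppose that $\mathfrak a,\mathfrak n$ are subspaces such that $\mathfrak n^\perp=\mathfrak a\oplus\mathfrak n$. Put $\mathfrak b=\mathfrak n^\perp$ and let $r:\mathfrak b\to\mathfrak a$ be the projection. Let $A$ be a complex on $E$ supported in a closed subset $X$ such that $X\cap\mathfrak b\subset\mathfrak n$. We prove:

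(a) *The complex $r_!(\mathfrak F(A)|_{\mathfrak b})$ is constant with value $R\Gamma_c(\mathfrak n,A)[\dim\mathfrak a]$. In particular, for every $t\in\mathfrak a$,*
$$H^i_c(t+\mathfrak n,\mathfrak F(A))\cong H_c^{i+\dim\mathfrak a}(\mathfrak n,A).$$

By base change, the complex in question is the $!$-direct image of $pr_X^*A\otimes\mathcal L_f[\dim E]$ under $\mathfrak a\times\mathfrak n\times X\to\mathfrak a$, where $f(t,u,y)=(t+u,y)$. On the open set where $y\notin\mathfrak b$, the function $f$ is affine-linear and nonconstant in $u$. By 1(a), this open set contributes zero. On the closed complement we have $y\in\mathfrak n$, so $f=0$. The direct image is therefore constant with value $R\Gamma_c(\mathfrak n,A)[\dim E-2\dim\mathfrak n]$. Since $\dim E-2\dim\mathfrak n=\dim\mathfrak a$, we obtain (a).

## 3. A consequence of purity

Let $X$ be an irreducible variety and $Y$ a closed subvariety. We prove:

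(a) *If $Y$ contains a smooth point of $X$, then $H^*_c(Y,IC(X))\ne0$.*

Choose a nonempty irreducible open subset $Y_1$ of $Y$ contained in the smooth locus of $X$, and let $m=\dim Y_1$. Take $q$ such that $X,Y,Y_1$ are defined over $\mathbf F_q$. There is an exact sequence, compatible with Frobenius,
$$H_c^{2m-1}(Y-Y_1,IC(X))\to H_c^{2m}(Y_1,\bar{\mathbf Q}_l)\to H_c^{2m}(Y,IC(X)).$$
The middle term is a line on which Frobenius acts by $q^m$. By 1(b), $q^m$ is not an eigenvalue on the first term. Hence the first map is zero and the second is injective, which gives (a).

## 4. Some linear algebra

We return to the space $E$ of the introduction. Choose a basis $e_1,\dots,e_{2n}$ of $V$ such that $\langle e_i,e_j\rangle\neq0$ exactly when $i+j=2n+1$. Let $\mathfrak a,\mathfrak n,\mathfrak n^-$ consist of the diagonal, strictly upper triangular and strictly lower triangular elements of $E$. The elements of $\mathfrak a$ are the matrices $\operatorname{diag}(t_1,\dots,t_n,t_n,\dots,t_1)$. Put $\mathfrak b=\mathfrak a\oplus\mathfrak n$.

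(a) *We have $\mathfrak n^\perp=\mathfrak b$ and $E_0\cap\mathfrak b=\mathfrak n$.*

Taking adjoints is an involution of $\operatorname{End}(V)$ which preserves the trace form and each of the three types of matrices. As $p\ne2$, it follows that $(,)$ is nondegenerate on $E$ and that $E=\mathfrak n^-\oplus\mathfrak b$. Clearly $\mathfrak b\subset\mathfrak n^\perp$. An element of $\mathfrak n^-\cap\mathfrak n^\perp$ is orthogonal to all of $E$, so it is zero. This gives the first equality, and the second is clear.

For the next two statements, note that every power of an element $T\in E$ is self-adjoint. Since $p\neq2$, this implies
$$\langle T^ix,T^jx\rangle=0\qquad(x\in V,\ i,j\ge0).\tag{$*$}$$
Let $E'$ be the set of $T\in E$ with at least $n$ distinct eigenvalues, and let $\mathfrak a'=\mathfrak a\cap E'$. The set $E'$ is open and nonempty, hence dense.

(b) *We have $E'=K\cdot\mathfrak a'$, and $t+\mathfrak n\subset K\cdot t$ for every $t\in\mathfrak a'$.*

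Let $T\in E'$. Its generalized eigenspaces are mutually orthogonal, hence nondegenerate. So there are exactly $n$ of them and each is a plane. On such a plane, $(*)$ shows that $Tx\in\mathbf kx$ for all $x$, so $T$ is a scalar there. Choosing a symplectic basis in each plane, we see that $T$ is $K$-conjugate to any element of $\mathfrak a'$ with the same eigenvalues. Both assertions follow.

(c) *The $K$-orbits in $E_0$ correspond bijectively to the partitions $(n_1,n_2,\dots)$ of $n$, the Jordan type being $(n_1,n_1,n_2,n_2,\dots)$. The stabilizer in $K$ of any $T\in E_0$ is connected.*

This is known (see [BKS]), and we include a proof by induction on $n$. Let $m\geq1$ be minimal such that $T^m=0$, and let
$$P=\{(x,y)\in V\times V;\ \langle T^ix,y\rangle=\delta_{i,m-1}\text{ for }0\le i<m\}.$$
The first projection makes $P$ an affine space bundle over $\{x;\,T^{m-1}x\ne0\}$. Thus $P$ is nonempty and connected.

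For $(x,y)\in P$ we have $\langle T^ix,T^jy\rangle=\delta_{i+j,m-1}$. Together with $(*)$, this shows that the vectors $T^ix,T^iy$ $(0\le i<m)$ form a basis of a nondegenerate $T$-stable subspace $W$. In this basis, both the form and $T|_W$ depend only on $m$. We have $V=W\oplus W^\perp$, and the Jordan type of $T|_{W^\perp}$ is that of $T$ with two parts $m$ removed. By induction, the Jordan type of $T$ has the stated shape and determines the orbit. Orthogonal sums of such blocks $W$ realize all partitions.

The same argument, applied to two points of $P$, shows that the stabilizer of $T$ is transitive on $P$. The isotropy group of $(x,y)$ is the stabilizer of $T|_{W^\perp}$ in $Sp(W^\perp)$, which is connected by induction. Since $P$ is connected, so is the stabilizer of $T$.

(d) *Every $K$-orbit in $E_0$ meets $\mathfrak n$.*

Given $T\in E_0$, choose $v\ne0$ in $\ker T$ and pass to $v^\perp/\mathbf kv$. By induction, $T$ stabilizes a self-orthogonal complete flag. The group $K$ is transitive on these flags, so some conjugate of $T$ lies in $E_0\cap\mathfrak b=\mathfrak n$.

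## 5. Proof of (A)

By 4(c), the simple $K$-equivariant perverse sheaves supported in $E_0$ are the complexes
$$A_C=IC(\bar C)[\dim C],$$
where $C$ is a $K$-orbit in $E_0$. Fix $C$. By 4(d), the variety $\bar C\cap\mathfrak n$ contains a point of $C$, and this is a smooth point of $\bar C$. So 3(a) gives $H_c^*(\mathfrak n,A_C)\ne0$.

Let $t\in\mathfrak a'$. By 4(a) we can apply 2(a) with $X=E_0$, and we obtain
$$H^*_c(t+\mathfrak n,\mathfrak F(A_C))\ne0.$$
Hence $\mathfrak F(A_C)$ has a nonzero stalk at some point of $t+\mathfrak n$. By 4(b), this point lies in $K\cdot t$.

The set of points with nonzero stalk is $K$-stable, because $g^*\mathfrak F(A_C)\cong\mathfrak F(g^*A_C)\cong\mathfrak F(A_C)$ for $g\in K$. It therefore contains $K\cdot\mathfrak a'=E'$, which is dense in $E$. The proof of (A) is complete.

## 6. Nilpotent orbits and representations of $S_n$

We now identify $\mathfrak F(A_C)$. We use the fact that $\mathfrak F$ is an autoequivalence of the category of perverse sheaves on $E$ [La, §1]. By base change it preserves equivariance.

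Every $t\in\mathfrak a'$ has the same stabilizer $M\cong(SL_2)^n$ in $K$. Consider
$$\sigma:K/M\times\mathfrak a'\to E',\qquad(gM,t)\mapsto g\cdot t.$$
This map is étale, since $\operatorname{ad}t$ maps $\operatorname{Lie}K/\operatorname{Lie}M$ isomorphically onto a complement of $\mathfrak a$ in $E$. By 4(b) it is surjective, and its fibres are free orbits of $N_K(\mathfrak a)/M=S_n$. So it is a connected principal $S_n$-covering. Its source is the variety of elements of $E'$ with an ordering of their eigenvalues.

An irreducible representation $\rho$ of $S_n$ thus gives a local system $\mathcal E_\rho$ on $E'$. Let $B_\rho$ be the simple perverse sheaf on $E$ extending $\mathcal E_\rho[\dim E]$. We prove:

(a) *There is a bijection $C\mapsto\rho_C$ from the $K$-orbits in $E_0$ to the isomorphism classes of irreducible representations of $S_n$ such that $\mathfrak F(A_C)\cong B_{\rho_C}$.*

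By (A), there is a $K$-stable dense open subset $E^\circ\subset E'$ on which $\mathfrak F(A_C)=\mathcal E[\dim E]$, with $\mathcal E$ an irreducible equivariant local system. Put $\mathfrak a^\circ=\mathfrak a\cap E^\circ$ and $\nu=\dim\mathfrak n$.

By 4(b), each fibre of $r:\mathfrak a^\circ+\mathfrak n\to\mathfrak a^\circ$ lies in a single orbit in $E^\circ$. On that orbit $\mathcal E$ is constant, because $M$ is connected. Hence the adjunction map $\mathcal E\to r^*R^{2\nu}r_!\mathcal E$ on $\mathfrak a^\circ+\mathfrak n$ is an isomorphism, as can be checked on the fibres. By 2(a), its target is constant. In particular $\mathcal E|_{\mathfrak a^\circ}$ is constant.

By equivariance, the pull-back of $\mathcal E$ to $K\times\mathfrak a^\circ$ is constant. Since $M$ is connected, $\sigma^*\mathcal E$ is constant too. Thus $\mathfrak F(A_C)\cong B_\rho$ for a unique $\rho$. The map $C\mapsto\rho$ is injective because $\mathfrak F$ is an equivalence. By 4(c), the two sets in (a) have the same cardinality, so this map is bijective.

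## 7. Two direct images

In [L, §13] the bijection is expressed through two direct images. To recover that form we repeat Lusztig's computation of a Fourier transform.

Let $J$ be the group of upper triangular elements of $K$. Let
$$\tilde E=\{(T,gJ);\ T\in g\cdot\mathfrak b\},\qquad\tilde E_0=\{(T,gJ);\ T\in g\cdot\mathfrak n\},$$
and let $\mathcal K,\mathcal K_0$ be the direct images on $E$ of the constant sheaves on $\tilde E,\tilde E_0$. By the decomposition theorem [BBD, 6.2.5], both are direct sums of shifts of simple perverse sheaves. We prove:

(a) *Up to shift, the simple summands of $\mathcal K_0$ are exactly the $A_C$, and those of $\mathcal K$ are exactly the $B_\rho$.*

The projection $E\times\tilde E_0\to E\times K/J$ is a vector bundle of rank $\nu$. The function $(T,T',gJ)\mapsto(T,T')$ is linear on its fibres. By 4(a), it vanishes on a fibre exactly when that fibre lies over $\tilde E$. So 1(a) gives
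$$\mathfrak F(\mathcal K_0)\cong\mathcal K[\dim E-2\nu]=\mathcal K[n].$$
Each simple summand of $\mathcal K_0$ is some $A_C$. By 6(a), each simple summand of $\mathcal K$ is then some $B_\rho$.

Over $E'$, the map $\tilde E\to E$ factors through a surjection onto the source of $\sigma$, where the eigenvalues of $T$ are ordered as in $r(g^{-1}\cdot T)$. Hence $\sigma_*\bar{\mathbf Q}_l$ embeds in $\mathcal H^0(\mathcal K)|_{E'}$, and every $B_\rho$ occurs in $\mathcal K$. By 6(a) again, every $A_C$ occurs in $\mathcal K_0$.

## 8. Other symmetric spaces

Now let $K$ be any connected reductive group over $\mathbf k$, acting linearly on a vector space $E$ and preserving a nondegenerate symmetric bilinear form. Let $S$ be a maximal torus of $K$, and let $C$ be an orbit such that $0\in\bar C$. We prove:

(a) *The support of $\mathfrak F(IC(\bar C))$ contains the fixed subspace $E^S$.*

By the Hilbert–Mumford criterion [Ke], there are $x\in C$ and a cocharacter $\lambda$ of $S$ such that $\lim_{z\to0}\lambda(z)x=0$. Replacing $\lambda$ by a large multiple plus a suitable cocharacter, we can assume that its fixed subspace is $\mathfrak a=E^S$. Let $\mathfrak n$ be the sum of its positive weight spaces. Then $x\in\mathfrak n$ and $\mathfrak n^\perp=\mathfrak a\oplus\mathfrak n$. In the notation of §2, we have $r(y)=\lim_{z\to0}\lambda(z)y$ for $y\in\mathfrak b$.

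The $K$-orbit of a point of $\mathfrak a$ is closed. Indeed, its orbit under a Borel subgroup containing $S$ is an orbit of a unipotent group, hence closed, and the flag manifold is complete. Now $\bar C$ contains only one closed orbit, namely $\{0\}$. So $r(y)=0$ for $y\in\bar C\cap\mathfrak b$, that is, $\bar C\cap\mathfrak b\subset\mathfrak n$.

By 2(a) and 3(a), the support meets $t+\mathfrak n$ for each $t\in\mathfrak a$. Being closed and $K$-stable, it contains $t$. This gives (a).

Suppose that $(G,K)$ is a symmetric space with $p\gg0$, and that $E=\mathfrak p$ is the $(-1)$-eigenspace of the involution on $\operatorname{Lie}G$. The centralizer of $S$ in $G$ is a maximal torus [R]. So $\mathfrak p^S$ consists of commuting semisimple elements and has dimension $\operatorname{rk}G-\operatorname{rk}K$. Also, the $K$-conjugates of a Cartan subspace are dense in $\mathfrak p$ [Le]. Hence (a) has the following consequences for any nilpotent orbit $C$.

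(b) *If $\operatorname{rk}G\ne\operatorname{rk}K$, then $\mathfrak F(IC(\bar C))$ is not supported in the nilpotent cone.*

(c) *If $\operatorname{rk}G-\operatorname{rk}K$ is the dimension of a Cartan subspace, then $\mathfrak F(IC(\bar C))$ has support $\mathfrak p$.*

Statement (b) was suggested in [L, §8] on the basis of examples; over $\mathbf C$ see [VX]. Statement (c) covers the diagonal symmetric spaces and the pairs $(GL_{2n},Sp_{2n})$, $(SO_{2n},SO_{2n-1})$, $(E_6,F_4)$ simultaneously. Compare [G1].

## 9. Final comments

The only deep input in the proof of (A) is 1(b). This is already an ingredient of the decomposition theorem, so [L] depends on it as well. The list of partitions in 4(c) plays no role in §5, which needs only that there are finitely many nilpotent orbits and that their stabilizers are connected.

Statement 2(a) is a case of the compatibility of Fourier transform with parabolic restriction. For Lie algebras, Mirković [M, §4] used this compatibility to study cuspidal sheaves. The way it is used in §6 to control monodromy is that of [BHL, Lemma 6.2], again for Lie algebras. The exact sequence in §3 is a standard use of weights. The simplification lies in applying it to $\bar C\cap\mathfrak n$: full support then follows from the fact that $C$ meets $\mathfrak n$.

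## References

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BHL] P. Brosnan, J. Hong and D. Lee, *Hessenberg character*, arXiv:2611.06852.

[BKS] E. Bannai, N. Kawanaka and S.-Y. Song, *The character table of the Hecke algebra $\mathcal H(GL_{2n}(\mathbf F_q),Sp_{2n}(\mathbf F_q))$*, J. Algebra 129 (1990).

[D] P. Deligne, *La conjecture de Weil, II*, Publ. Math. IHÉS 52 (1980).

[G1] M. Grinberg, *A generalization of Springer theory using nearby cycles*, Represent. Theory 2 (1998), 410–431.

[G2] M. Grinberg, *Morse groups in symmetric spaces corresponding to the symmetric group*, arXiv:math/9802091.

[Gj] I. Grojnowski, *Character sheaves on symmetric spaces*, Ph.D. thesis, M.I.T., 1992.

[H] A. Henderson, *Fourier transform, parabolic induction, and nilpotent orbits*, Transform. Groups 6 (2001), 353–370.

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

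[L] G. Lusztig, *From groups to symmetric spaces*, arXiv:0908.4414.

[La] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

[Le] P. Levy, *Involutions of reductive Lie algebras in positive characteristic*, Adv. Math. 210 (2007).

[M] I. Mirković, *Character sheaves on reductive Lie algebras*, Mosc. Math. J. 4 (2004); arXiv:math/0411532.

[R] R. W. Richardson, *Orbits, invariants, and representations associated to involutions of reductive groups*, Invent. Math. 66 (1982).

[VX] K. Vilonen and T. Xue, *Character sheaves for classical symmetric pairs*, with an appendix by D. Stanton, arXiv:1806.02506.
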